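\documentclass[a4paper, reqno, 11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\tJ}{\widetilde{J}}
\newcommand{\trho}{\tilde\rho}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[The center of the Hecke algebra of a type]
{The center of the Hecke algebra of a type:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$p$-adic groups, Hecke algebras, types, covers}
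\subjclass[2010]{22E50, 20C08}

\begin{abstract}
Boumasmoud and Ganapathy identified the center of the Hecke algebra of a cover
of a weakly cuspidal type with the Weyl invariants in a group algebra. We give a
short direct proof. It rests on the Jacquet module property of covers and on the
geometric lemma, and it uses neither the Bernstein decomposition nor Bernstein's
description of the center of a block. The same argument applies to types
attached to a finite union of blocks, such as those defined using the kernel of
the Kottwitz homomorphism.
\end{abstract}
\maketitle

\section*{Introduction}

Let $G$ be the group of rational points of a connected reductive group over a
non-archimedean local field $F$, and let $M$ be a Levi subgroup of $G$. Consider
an irreducible supercuspidal representation $\sigma=\ind_{\tJ_M}^M\trho_M$, where
$\tJ_M$ is open and compact modulo the center of $M$. Let $J_M$ be the maximal
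compact subgroup of $\tJ_M$, and let $\rho_M$ be an irreducible constituent of
$\trho_M|_{J_M}$. Suppose that every element of $M$ intertwining $\rho_M$ lies in
$\tJ_M$. For any $G$-cover $(J,\rho)$ of $(J_M,\rho_M)$, the main theorem of
Boumasmoud and Ganapathy \cite[Theorems 3.14 and 4.7]{BG22} states that
\[
\CZ(\CH(G,\rho))\simeq\CZ(\CH(M,\rho_M))^{W}\simeq\BC[{}^\dag J_M/J_M]^{W}.
\]
Here ${}^\dag J_M$ is the common kernel of the characters $\nu$ of $\tJ_M/J_M$
with $\trho_M\otimes\nu\simeq\trho_M$, and $W$ is the stabilizer of the inertial
class of $\sigma$ in $N_G(M)/M$.

The proof in \cite{BG22} transfers to types the known results on Bernstein
blocks. For supercuspidal blocks it establishes an equality of multiplicities,
uses it to compare two chains of subgroups coming from Clifford theory, and then
appeals to \cite[Proposition 1.6.3.2]{Roc09}. For the remaining blocks it combines
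the equivalences of categories in \cite{BK98} with Bernstein's theorem on the
center \cite{BD84}, \cite[Theorem 1.9.1.1]{Roc09}. We prove both isomorphisms
without any of these results. The two standard facts that we do quote are stated
in Section \ref{sec:prelim}.

Section \ref{sec:cusp} deals with the case $M=G$. The Hecke algebra is then a
twisted group algebra of an abelian group, so conjugation by a basis element
multiplies the basis by a character. Twisting $\trho_M$ has the same effect on
the corresponding simple module. Comparing the two operations gives the center
(Theorem \ref{thm:cusp}). The multiplicity formula of \cite{BG22} is not needed
for this, and it follows in one line afterwards (Corollary \ref{cor:mult}). The
description as a twisted group algebra is classical; see \cite{AO26} and
\cite[\S 2.3]{Nie26} for recent accounts.

In Section \ref{sec:satake} we pass to covers. The geometric lemma filters
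$\CH(G,\rho)$ by bimodules over $\CH(M,\rho_M)$, and a single central element of
$M$ distinguishes the graded pieces from one another. As a result, whether an
element of $\CZ(\CH(M,\rho_M))$ is central in $\CH(G,\rho)$ can be checked on the
graded pieces, where the condition is exactly $W$-invariance (Proposition
\ref{prop:key}). The main result is Theorem \ref{thm:main}. We prove it for the
more general subgroups ${}^\flat M$ of \cite[\S 2.1]{BG22}, whereas
\cite[Theorem 4.7]{BG22} assumes ${}^\flat M={}^0M$.

The bimodule filtration, and its use to place the center inside the algebra of
the Levi subgroup, are due to Bernstein \cite{Ber92}; see also
\cite[\S VI.10]{Ren10}, and \cite[\S 17.3]{BMK26} for an analogue on the spectral
side. This is the earlier argument closest to ours. In the accounts known to us,
Bernstein's theorem also requires the generic irreducibility of induced
representations, and the second adjointness theorem is used to obtain a
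projective generator. Here the first is replaced by the short induction that ends
the proof of Proposition \ref{prop:key}, and the second is not needed. For the
isomorphism between compact and parabolic induction in Lemma \ref{lem:cover}, see
\cite{Dat99, Blo05} and \cite[Lemma B.3]{BaS20}. The proof we include is that of
\cite[Corollary 3.6]{Dat09} and \cite[\S 3]{Oha23}.

Finally, Section \ref{sec:compl} gives a formula for the action of $W$ and checks
that our isomorphism is the one of \cite{BG22}. It is not used in the proof of the
main theorem.

\section{Hecke algebras, covers and the geometric lemma}\label{sec:prelim}

All representations are smooth and complex. For a group $H$ we put
$X(H)=\Hom(H,\BC^\times)$, and for a representation $\tau$ we put
${}^g\tau(x)=\tau(g^{-1}xg)$. The center of a ring $A$ is $\CZ(A)$. The
intersection of the kernels of the unramified characters of $G$ is ${}^0G$. We
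write $i_P$ for normalized parabolic induction and $r_P$ for its left adjoint,
the normalized Jacquet functor. A representation is \emph{cuspidal} if all its
proper Jacquet modules vanish.

\subsection{Hecke algebras}
Let $J$ be a compact open subgroup of a locally profinite group $H$, and let
$(\rho,V)$ be an irreducible representation of $J$. The compactly induced
representation $\ind_J^H\rho=\bigoplus_{x\in H/J}xV$ is projective. The algebra
\[
\CH(H,\rho)=\End_H(\ind_J^H\rho)
\]
acts on the right on $\Hom_J(\rho,\tau)=\Hom_H(\ind_J^H\rho,\tau)$ by
composition. By Mackey's formula it is supported on the set $\CI_H(\rho)$ of
elements intertwining $\rho$. Thus induction identifies $\CH(H',\rho)$ with
$\CH(H,\rho)$ whenever $H'$ is a subgroup containing $\CI_H(\rho)$. The following
lemma is standard.

\begin{lemma}\label{lem:simple}
Let $\tau$ be an irreducible representation of $H$ containing $\rho$. Then
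$\Hom_J(\rho,\tau)$ is a simple $\CH(H,\rho)$-module, and it determines $\tau$ up
to isomorphism.
\end{lemma}
\begin{proof}
Any nonzero $u\colon\ind_J^H\rho\to\tau$ is surjective, so it generates the module
by projectivity. If a subrepresentation $Y$ of $\ind_J^H\rho$ is not contained in
$\ker u$, projectivity also gives $h\in\CH(H,\rho)$ with image in $Y$ and $uh=u$.
Hence $Y\subset\ker u$ if and only if $uh=0$ for all $h$ with image in $Y$. So the
annihilator of $u$ determines $\ker u$.
\end{proof}

\subsection{Covers}
Let $(J,\rho)$ be a $G$-cover of $(J_M,\rho_M)$ in the sense of
\cite[Definition 8.1]{BK98}. In particular $J\cap M=J_M$ and
$\rho|_{J_M}=\rho_M$. We use only the following property
\cite[Theorem 7.9]{BK98}. For every parabolic subgroup $P=MN$ with Levi factor $M$
and every representation $Y$ of $G$, the projection onto the coinvariants $Y_N$
induces a bijection
\begin{equation}\label{eq:cover}
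\Hom_J(\rho,Y)\xrightarrow{\ \sim\ }\Hom_{J_M}(\rho_M,Y_N).
\end{equation}

\subsection{The geometric lemma}\label{sec:geom}
We need the cuspidal case of \cite[Lemma 2.12 and Theorem 5.2]{BZ77}. Let $P$ and
$Q$ be parabolic subgroups with Levi factor $M$. There are representatives
$n_1,\dots,n_k$ of $N_G(M)/M$ such that, for every cuspidal representation $\tau$
of $M$, one has a filtration and isomorphisms
\begin{equation}\label{eq:geom}
r_Pi_Q\tau=R_0\supset R_1\supset\dots\supset R_k=0,
\qquad R_{j-1}/R_j\simeq{}^{n_j}\tau,
\end{equation}
all functorial in $\tau$. If $P=Q$, we may take $n_1=1$, with
$R_0\to R_0/R_1\simeq\tau$ the adjunction map (evaluation at $1$).

\section{Hecke algebras of supercuspidal types}\label{sec:cusp}

\subsection{Weakly cuspidal pairs}
Fix an open normal subgroup ${}^\flat G$ of $G$ that has finite index in ${}^0G$
and for which $G/{}^\flat G$ is abelian. Let $\tJ$ be an open subgroup of $G$ that
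contains the center $Z$ and is compact modulo $Z$. Let $\trho$ be an irreducible,
hence finite-dimensional, representation of $\tJ$ such that
$\pi=\ind_{\tJ}^G\trho$ is irreducible and supercuspidal. The group
$J=\tJ\cap{}^\flat G$ is compact, open and normal in $\tJ$, and $\tJ/J$ is abelian.
Let $(\rho,V)$ be an irreducible constituent of $\trho|_J$.

\begin{definition}[{\cite[Definition 3.6]{BG22}}]\label{def:wc}
The pair $(J,\rho)$ is \emph{weakly cuspidal} if $\CI_G(\rho)\subset\tJ$.
\end{definition}

We assume this throughout the section, so that $\CH(G,\rho)=\CH(\tJ,\rho)$. Put
\[
X(\trho)=\{\nu\in X(\tJ/J)\mid\trho\otimes\nu\simeq\trho\},
\qquad
{}^\dag J=\bigcap_{\nu\in X(\trho)}\ker\nu\subset\tJ .
\]

\subsection{The center}
Since $J$ is normal in $\tJ$, the set $\CI_G(\rho)$ is the stabilizer in $\tJ$ of
the isomorphism class of $\rho$. Let $A=\CI_G(\rho)/J$. By Schur's lemma,
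\[
\CH(G,\rho)=\Hom_J\Big(V,\bigoplus_{x\in\tJ/J}xV\Big)=\bigoplus_{x\in A}\BC\,T_x ,
\]
where $T_x$ maps $V$ isomorphically onto $xV$. Each $T_x$ is invertible, and
$T_xT_y\in\BC^\times T_{xy}$. As $A$ is abelian, there are scalars
$\langle x,y\rangle$ with
\begin{equation}\label{eq:comm}
T_xT_yT_x^{-1}=\langle x,y\rangle\,T_y .
\end{equation}
Conjugation by $T_x$ is an algebra automorphism, so $\langle x,\cdot\rangle$ is a
character of $A$. By \eqref{eq:comm}, the center is spanned by the $T_y$ with $y$
in the subgroup
\[
A_0=\{y\in A\mid\langle x,y\rangle=1\text{ for all }x\in A\}.
\]

For $\nu\in X(\tJ/J)$, let $E_\nu$ be the simple module
$\Hom_J(\rho,\trho\otimes\nu)$, and write $E=E_1$. These modules have the same
finite-dimensional underlying space. Since $T_y(V)=yV$, the element $T_y$ acts on
$E_\nu$ as $\nu(y)T_y$ acts on $E$. By Lemma \ref{lem:simple}, we have
$\nu\in X(\trho)$ if and only if $E_\nu\simeq E$.

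\begin{theorem}\label{thm:cusp}
We have $A_0={}^\dag J/J$ and
\[
\CZ(\CH(G,\rho))=\CH({}^\dag J,\rho)\simeq\BC[{}^\dag J/J].
\]
The element $\theta_y$ of the center corresponding to $y\in{}^\dag J/J$ acts on
$E_\nu$ by the scalar $\nu(y)$.
\end{theorem}
\begin{proof}
Let $y\in A_0$. The central unit $T_y$ acts on $E$ by a nonzero scalar $c_y$, and
on $E_\nu$ by $\nu(y)c_y$. If $E_\nu\simeq E$, this forces $\nu(y)=1$. Hence
$A_0\subset{}^\dag J/J$.

Conversely, let $x\in A$, and let $\nu\in X(\tJ/J)$ be any extension of
$\langle x,\cdot\rangle$. By \eqref{eq:comm}, $E_\nu$ is the twist of $E$ by an inner
automorphism, so $E_\nu\simeq E$. Thus every such $\nu$ is trivial on
${}^\dag J/J$. Taking $x=1$, we see that all characters trivial on $A$ are trivial
on ${}^\dag J/J$, whence ${}^\dag J/J\subset A$. Letting $x$ vary, we get
${}^\dag J/J\subset A_0$.

The center therefore has the basis $\theta_y=c_y^{-1}T_y$, for $y\in{}^\dag J/J$.
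The elements $\theta_y\theta_{y'}$ and $\theta_{yy'}$ are proportional and both act
on $E$ as the identity, so they are equal.
\end{proof}

\subsection{Restriction to ${}^\flat G$}
Put $\pi_0=\ind_J^{{}^\flat G}\rho$.

\begin{lemma}\label{lem:flat}
The representation $\pi_0$ is irreducible and occurs in $\pi|_{{}^\flat G}$. The
representation $\ind_J^G\rho$ is cuspidal, and its restriction to ${}^\flat G$ is
$\bigoplus_{g\in G/{}^\flat G}{}^g\pi_0$.
\end{lemma}
\begin{proof}
The map ${}^\flat G/J\to G/\tJ$ is injective, so $\pi_0$ embeds in
$\pi|_{{}^\flat G}$. The latter is semisimple of finite length, because
$Z\,{}^\flat G$ is normal of finite index in $G$ and $Z$ acts by scalars. Since
$\CI_G(\rho)\cap{}^\flat G=J$, we have $\End_{{}^\flat G}(\pi_0)=\BC$. So $\pi_0$ is
irreducible.

The formula for the restriction follows from
$\ind_J^G\rho=\ind_{{}^\flat G}^G\pi_0$. Let $U$ be the unipotent radical of a
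proper parabolic subgroup. Every element of $U$ has conjugates arbitrarily close
to $1$, so $U\subset{}^\flat G$. Each ${}^g\pi_0$ is a direct summand of
$\pi|_{{}^\flat G}$ and $\pi_U=0$. Hence $(\ind_J^G\rho)_U=0$.
\end{proof}

The next corollary is \cite[Theorem 3.11 and Proposition 3.15]{BG22}. It is not
needed for Theorem \ref{thm:main}.

\begin{corollary}\label{cor:mult}
The multiplicity of $\pi_0$ in $\pi$ equals that of $\rho$ in $\trho$. It is $1$ if
and only if $\CH(G,\rho)$ is commutative.
\end{corollary}
\begin{proof}
The module $\Hom_{{}^\flat G}(\pi_0,\pi)=\Hom_J(\rho,\pi)$ is simple and contains
$E$, so it equals $E$. If the algebra is commutative, then $\dim E=1$. The converse
follows by letting \eqref{eq:comm} act on $E$.
\end{proof}

\section{The Weyl action and the Satake isomorphism}\label{sec:satake}

We apply Section \ref{sec:cusp} to a Levi subgroup $M$ of $G$. Assume that
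${}^\flat M$ is normalized by $N_G(M)$; this is automatic for ${}^\flat M={}^0M$.
Let $(J_M,\rho_M)$ be a weakly cuspidal pair coming from
$\sigma=\ind_{\tJ_M}^M\trho_M$, and let $(J,\rho)$ be a $G$-cover of it. Write
\[
\sigma_0=\ind_{J_M}^{{}^\flat M}\rho_M,\qquad
\Sigma=\ind_{J_M}^M\rho_M,\qquad
\CH_M=\CH(M,\rho_M)=\End_M(\Sigma).
\]
The representation $\Sigma$ is projective, and it is cuspidal by Lemma
\ref{lem:flat}.

\subsection{The action of the normalizer}
As in \cite[Proposition 4.5 and \S 4.3]{BG22}, we set
\[
W=\{n\in N_G(M)\mid{}^n\Sigma\simeq\Sigma\}/M .
\]
Note that ${}^n\Sigma$ and $\Sigma$ have the same underlying space and the same
endomorphisms. For $w=nM\in W$, choose an isomorphism
$\varphi\colon{}^n\Sigma\to\Sigma$ and put
\[
w\cdot z=\varphi z\varphi^{-1},\qquad z\in\CZ(\CH_M).
\]
Two choices of $\varphi$ differ by a unit of $\CH_M$, and for $n\in M$ one can take
$\varphi=\Sigma(n)$. So this defines an action of $W$ on $\CZ(\CH_M)$. We transport
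it to $\BC[{}^\dag J_M/J_M]$ by Theorem \ref{thm:cusp}.

\begin{lemma}\label{lem:inv}
An element $z\in\CZ(\CH_M)$ is fixed by $W$ if and only if $z\varphi=\varphi z$ for
all $n\in N_G(M)$ and all $\varphi\in\Hom_M({}^n\Sigma,\Sigma)$.
\end{lemma}
\begin{proof}
By Frobenius reciprocity and Lemma \ref{lem:flat},
\[
\Hom_M({}^n\Sigma,\Sigma)
=\Hom_{{}^\flat M}\Big({}^n\sigma_0,\bigoplus_{m\in M/{}^\flat M}{}^m\sigma_0\Big).
\]
If this space is nonzero, then ${}^n\sigma_0\simeq{}^m\sigma_0$ for some $m\in M$,
and inducing to $M$ gives ${}^n\Sigma\simeq\Sigma$. So the space is zero when
$nM\notin W$. When $nM\in W$ it equals $\CH_M\varphi$ for an isomorphism $\varphi$,
and the claim is the definition of the action.
\end{proof}

\subsection{Compact and parabolic induction}

\begin{lemma}\label{lem:cover}
For every parabolic subgroup $P=MN$ with Levi factor $M$, we have
$\ind_J^G\rho\simeq i_P\Sigma$.
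\end{lemma}
\begin{proof}
The complex conjugate of $\rho$ is its contragredient. Applying \eqref{eq:cover} to
the complex conjugate of a representation $Y$ therefore gives a bijection
\[
(Y\otimes\rho)^J\longrightarrow(Y_N\otimes\rho_M)^{J_M}.
\]
Take $Y=C_c^\infty(G)$, with $G$ acting by left translation. Integration over $N$
identifies $Y_N$ with $C_c^\infty(N\backslash G)$, compatibly with the compact group
$J_M$. The bijection commutes with right translation, so it is an isomorphism
$\ind_J^G\rho\simeq\ind_{J_MN}^G\rho_M$. By induction in stages, the target is the
unnormalized parabolic induction of $\Sigma$. The modulus character $\delta_P$ is
trivial on $J_M$, so $\Sigma\otimes\delta_P^{1/2}\simeq\Sigma$, and the
normalization makes no difference.
\end{proof}

\subsection{The center of the Hecke algebra of a cover}
Only the case $P=Q$ of the next proposition is needed to compute the center. The
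general case has the same proof and shows that the answer is canonical.

\begin{proposition}\label{prop:key}
Let $P$ and $Q$ be parabolic subgroups with Levi factor $M$.
\begin{enumerate}
\item The map $i_P\colon\CH_M\to\End_G(i_P\Sigma)$ is injective, and its image
contains the center of $\End_G(i_P\Sigma)$.
\item An element $z\in\CZ(\CH_M)$ is fixed by $W$ if and only if
$i_P(z)\,h=h\,i_Q(z)$ for all $h\in\Hom_G(i_Q\Sigma,i_P\Sigma)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider
\[
B=\Hom_G(i_Q\Sigma,i_P\Sigma)=\Hom_M(r_Pi_Q\Sigma,\Sigma),
\]
an $\CH_M$-bimodule under $x\cdot h\cdot y=i_P(x)\,h\,i_Q(y)$. Apply \eqref{eq:geom}
to $\Sigma$, and let $B_j\subset B$ consist of the maps that vanish on $R_j$. By
functoriality, $0=B_0\subset B_1\subset\dots\subset B_k=B$ are sub-bimodules. Each
${}^{n_j}\Sigma$ is projective, so \eqref{eq:geom} splits as a filtration of
representations of $M$. Restriction to $R_{j-1}$ thus gives
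\begin{equation}\label{eq:gr}
B_j/B_{j-1}\simeq\Hom_M({}^{n_j}\Sigma,\Sigma),
\end{equation}
with $\CH_M$ acting on both sides by composition.

Choose an $F$-rational cocharacter $\lambda$ whose centralizer in $G$ is $M$, and a
uniformizer $\varpi$ of $F$. Put $a=\lambda(\varpi)$ and $a_j=n_jan_j^{-1}$. These
elements are central in $M$, so $\Sigma(a)$ and the $\Sigma(a_j)$ lie in $\CH_M$.
The cocharacters $n_j\lambda n_j^{-1}$ are distinct. Hence, for $l\neq j$, no
positive power of $a_j^{-1}a_l$ lies in the compact group $J_M$, and all orbits of
$a_j^{-1}a_l$ on $M/J_M$ are infinite. A vector of $\Sigma$ has finite support in
$M/J_M$. It follows that $\Sigma(a_l)-\Sigma(a_j)$ is injective for $l\ne j$.

Define operators on $B$ by
\[
D_j(h)=h\cdot\Sigma(a)-\Sigma(a_j)\cdot h .
\]
Every $\varphi\in\Hom_M({}^{n_l}\Sigma,\Sigma)$ satisfies
$\varphi\,\Sigma(a)=\Sigma(a_l)\,\varphi$. So $D_j$ acts on $B_l/B_{l-1}$ as
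$\varphi\mapsto(\Sigma(a_l)-\Sigma(a_j))\varphi$, which is zero for $l=j$ and
injective for $l\neq j$. Consequently
\begin{equation}\label{eq:sep}
D_j(B_j)\subset B_{j-1},\quad\text{and $D_j$ is injective on $B_{j-1}$ and on $B/B_j$.}
\end{equation}

(1) Take $Q=P$, so that $n_1=1$ and $a_1=a$. Let
$\varepsilon\colon r_Pi_P\Sigma\to\Sigma$ be the adjunction map, which is surjective
with kernel $R_1$. For $x\in\CH_M$, the element $i_P(x)\in B$ corresponds to
$x\varepsilon$. Hence $i_P$ maps $\CH_M$ bijectively onto $B_1$. A central element
of $B$ is killed by $D_1$, so it lies in $B_1$ by \eqref{eq:sep}.

(2) Put $C(h)=z\cdot h-h\cdot z$. This operator preserves each $B_j$ and commutes
with each $D_j$. By \eqref{eq:gr} and Lemma \ref{lem:inv}, $z$ is fixed by $W$ if and
only if $C(B_j)\subset B_{j-1}$ for all $j$. This certainly holds if $C=0$.

Conversely, suppose it holds, and assume inductively that $C(B_{j-1})=0$. For
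$h\in B_j$, we have $Ch\in B_{j-1}$ and
\[
D_j(Ch)=C(D_jh)\in C(B_{j-1})=0 .
\]
Since $D_j$ is injective on $B_{j-1}$, we get $Ch=0$. Hence $C=0$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $(J_M,\rho_M)$ be a weakly cuspidal pair in $M$, with ${}^\flat M$ normalized by
$N_G(M)$, and let $(J,\rho)$ be a $G$-cover of it. There are isomorphisms of
$\BC$-algebras
\[
\CZ(\CH(G,\rho))\simeq\CZ(\CH(M,\rho_M))^W\simeq\BC[{}^\dag J_M/J_M]^W .
\]
The first is canonical, and the second is determined by $\trho_M$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:key}(1), every central element of $\End_G(i_P\Sigma)$ is
$i_P(z)$ for a unique $z\in\CH_M$, and $z$ is central because $i_P$ is injective. By
Proposition \ref{prop:key}(2) with $Q=P$, the elements $z$ that occur are exactly
those fixed by $W$. Choose an isomorphism $f\colon\ind_J^G\rho\to i_P\Sigma$ by Lemma
\ref{lem:cover}. Then
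\[
\mathcal S\colon\CZ(\CH_M)^W\longrightarrow\CZ(\CH(G,\rho)),
\qquad z\longmapsto f^{-1}\,i_P(z)\,f,
\]
is an isomorphism of algebras. If $f'\colon\ind_J^G\rho\to i_Q\Sigma$ is another such
choice, Proposition \ref{prop:key}(2) with $h=ff'^{-1}$ shows that it gives the same
map $\mathcal S$. The second isomorphism is Theorem \ref{thm:cusp} for $M$.
\end{proof}

\section{Comparison with the Bernstein center}\label{sec:compl}

We keep the notation of Section \ref{sec:satake}.

\subsection{A formula for the Weyl action}
The irreducible quotients of $\Sigma$ are the twists $\sigma\otimes\chi$ with
$\chi\in X(M/{}^\flat M)$. Indeed, all these twists contain $\sigma_0$. If an
irreducible $\tau$ contains $\sigma_0$, the abelian group $M/{}^\flat M$ has an
eigenvector in the nonzero finite-dimensional space
$\Hom_{{}^\flat M}(\sigma,\tau)$, and this identifies $\tau$ with a twist of
$\sigma$.

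Thus, for $w=nM\in W$, there is $\chi_w\in X(M/{}^\flat M)$ with
${}^{n^{-1}}\sigma\simeq\sigma\otimes\chi_w$. Conversely, such an isomorphism makes
${}^n\sigma_0$ an $M$-conjugate of $\sigma_0$, so that $nM\in W$. For
${}^\flat M={}^0M$, the group $W$ is therefore the stabilizer of the inertial class
of $\sigma$.

View ${}^\dag J_M/J_M$ as a subgroup of $M/{}^\flat M$. The simple module
$\Hom_M(\Sigma,\sigma\otimes\chi)$ equals its submodule
$\Hom_{J_M}(\rho_M,\trho_M\otimes\chi)$, so $\theta_y$ acts on it by $\chi(y)$.
Composition with an isomorphism ${}^n\Sigma\to\Sigma$ carries this module to
$\Hom_M(\Sigma,{}^{n^{-1}}(\sigma\otimes\chi))$. Hence $w\cdot\theta_y$ acts on
$\Hom_M(\Sigma,\sigma\otimes\chi)$ by $\chi_w(y)\chi(nyn^{-1})$. Since this holds for
all $\chi$, linear independence of characters gives $nyn^{-1}\in{}^\dag J_M/J_M$ and
\[
w\cdot\theta_y=\chi_w(y)\,\theta_{nyn^{-1}} .
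\]

\subsection{The action on induced representations}
Let $\tau=\sigma\otimes\chi$, and let $z\in\CZ(\CH_M)^W$ act on $\Hom_M(\Sigma,\tau)$
by the scalar $z(\tau)$. Choose a surjection $p\colon\Sigma\to\tau$. By Lemma
\ref{lem:cover}, $i_P\Sigma$ is projective, so every map
$u\colon i_P\Sigma\to i_P\tau$ has the form $i_P(p)\,h$ with
$h\in\End_G(i_P\Sigma)$. As $i_P(z)$ is central,
\[
u\,i_P(z)=i_P(pz)\,h=z(\tau)\,u .
\]
So $\mathcal S(z)$ acts on $\Hom_J(\rho,i_P\tau)$ by $z(\tau)$. When
${}^\flat M={}^0M$, this property characterizes the isomorphism obtained from
Bernstein's theorem. Hence $\mathcal S$ is the canonical isomorphism of
\cite[Theorem 4.7]{BG22}, and Theorem \ref{thm:main} can replace that theorem in the
description of the center of $\CH(G,K)$ in \cite[\S 6.2]{BG22}.

\end{document}
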